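\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}} \nc{\Q}{\mathbb{Q}} \nc{\Z}{\mathbb{Z}}
\nc{\K}{\mathbb{K}} \nc{\F}{\mathbb{F}} \nc{\LL}{\mathbb{L}}
\nc{\OO}{\mathcal{O}} \nc{\U}{\mathbf{U}} \nc{\Ui}{\mathbf{U}^{\imath}}
\nc{\g}{\mathfrak{g}} \nc{\frk}{\mathfrak{k}} \nc{\frt}{\mathfrak{t}}
\nc{\fru}{\mathfrak{u}} \nc{\frp}{\mathfrak{p}} \nc{\frl}{\mathfrak{l}}
\nc{\frn}{\mathfrak{n}} \nc{\mm}{\mathfrak{m}} \nc{\frs}{\mathfrak{s}}
\nc{\frz}{\mathfrak{z}} \nc{\frsl}{\mathfrak{sl}} \nc{\frso}{\mathfrak{so}}
\nc{\frsp}{\mathfrak{sp}} \nc{\frgl}{\mathfrak{gl}}
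\nc{\sE}{\mathsf{E}} \nc{\su}{\mathsf{u}}
\nc{\ol}{\overline} \nc{\lm}{\lambda} \nc{\eps}{\epsilon} \nc{\inv}{^{-1}}
\nc{\Hom}{\operatorname{Hom}} \nc{\End}{\operatorname{End}}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}}

\title[Classical weight modules via graded limits]{Classification of classical weight modules over $\imath$quantum groups via graded limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Watanabe's classification, by highest weights, of the finite-dimensional irreducible classical weight modules over the $\imath$quantum groups of types AI, AII and quasi-split AIII. A graded version of the classical limit shows that every finite-dimensional classical weight module has a lattice at $q=1$. Whitehead's lemmas then reduce the problem to the representation theory of a reductive Lie algebra. Complete reducibility follows in all three types.
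\end{abstract}

\maketitle

\section{Introduction}
Let $\frk$ be the subalgebra fixed by an involution of a complex semisimple Lie algebra $\g$. Letzter \cite{Le99} quantized $U(\frk)$ as a coideal subalgebra $\Ui$ of $U_q(\g)$, now called an $\imath$quantum group. The generators of $\Ui$ are not adapted to a triangular decomposition of $\frk$, and this makes its finite-dimensional modules hard to classify.

For $\g=\frsl_n$, the first results treated one family at a time. The case $\frk=\frso_n$ is due to Iorgov and Klimyk \cite{IK05}, with a second proof by Wenzl \cite{We20}. The case $\frk=\frsp_n$ is due to Molev \cite{M06}. A category of modules for $\frk=\frs(\frgl_r\oplus\frgl_{r+1})$ was treated in \cite{Wa20}.

Watanabe \cite{Wa21} then introduced classical weight modules, on which certain commuting generators act diagonally with eigenvalues regular at $q=1$. He classified the finite-dimensional irreducible ones by highest weights for the three families above and for $\frk=\frs(\frgl_r\oplus\frgl_r)$. His proof enlarges $\Ui$, constructs root vectors, and derives a triangular decomposition from a table of commutation relations for each family. For type AIII, Stroppel and Wang \cite{SW26} have since studied $n=4$ in detail. Wang \cite{W26} has shortened the computations for all $n$ by means of the Letzter map and a PBW basis, showing that the finite-dimensional irreducible weight modules are quotients of Verma modules.

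The aim of this paper is to prove Watanabe's classification for all these families with almost no computation in $\Ui$. The result (Theorem \ref{main}) has a uniform statement. Write the eigenvalues on a highest weight vector as $q$-powers and $q$-numbers, and regard the exponents as a weight $\lm$ of $\frk$. Then the irreducible module $V(\lm)$ is finite-dimensional exactly when $\lm$ is dominant integral, and every finite-dimensional irreducible classical weight module is of this form.

The main tool is a limit which sets $q=1$ and passes to an associated graded module at the same time. It turns a module generated by a weight vector into a cyclic module over a finite-dimensional Lie algebra. The PBW theorem for this Lie algebra and Nakayama's lemma give two facts: finite-dimensional classical weight modules have lattices at $q=1$, and highest weight modules have a unique irreducible quotient. Modules with a lattice are classified at once by Whitehead's lemmas. It only remains to read off their highest weights, which is a matter of rank one. We need no enlargement of $\Ui$, no PBW basis of $\Ui$, no braid group action, and no table of commutation relations. In particular, we bypass the triangular decomposition of \cite[Section 3.3]{Wa21} and do not reprove it.

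Several ingredients are borrowed. The definitions, including the elements $t_i$ and $B'_{2i}$, are those of \cite{Wa21}, although no result of that paper is used in the proofs. Lemma \ref{shift} underlies the raising and lowering operators of \cite{IK05,We20,Wa21}. Filtering $\Ui$ by the number of generators is standard \cite{Le03,Ko14}, and Kolb and Stephens \cite{KS24} used a filtered-graded argument to prove finite-dimensionality of highest weight modules for another pair. Lemma \ref{rigid} is the argument that Drinfeld used for quantum groups (see \cite[Chapter XVIII]{Ka95}). Rigidity of the coideal subalgebras over formal power series was studied by De Commer, Neshveyev, Tuset and Yamashita \cite{DNTY23}. What we add is Proposition \ref{lattice}, which makes formal rigidity applicable to all finite-dimensional classical weight modules, and the short arguments of Sections \ref{hw} and \ref{classification}.

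Section \ref{iqg} recalls the algebras and describes their two limits. Section \ref{cwm} contains the general theory. In Section \ref{classification} we compute the highest weights and prove the classification.

\section{$\imath$quantum groups}\label{iqg}
\subsection{Ground fields}
Set $q=e^\hbar$, $R=\C[[\hbar]]=\C[[q-1]]$ and $\OO=\bigcup_{m\ge1}\C[[\hbar^{1/m}]]$. Then $\OO$ is a valuation ring whose fraction field $\F$ is algebraically closed. We write $\mm$ for its maximal ideal and $a\mapsto\ol a\in\C$ for the residue map. The ground field of \cite{Wa21} is the algebraic closure $\K\subset\F$ of $\C(q)$, with its subring $\K_1=\K\cap R$. We work over $\F$ unless stated otherwise.

Successive approximation in the complete rings $\C[[\hbar^{1/m}]]$ shows:
\begin{equation}\label{bij}
\text{\parbox{0.82\textwidth}{if $P\in\C[x][[\hbar]]$ is congruent modulo $\hbar$ to a polynomial of degree one, then $a\mapsto P(a)$ is a bijection of $R$ and of $\OO$.}}
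\end{equation}
This applies to $[x]=(q^x-q^{-x})/(q-q\inv)$ and to $(q^x-1)/(q-1)$, which are both congruent to $x$. Under either bijection of $\OO$, the preimage of $\K_1$ is
$$\Lambda=\{a\in R\mid q^a\in\K\},$$
an additive group containing $\Q$.

\subsection{Generators and relations}
We use the notation
\begin{gather*}
[x,y]_p=xy-pyx,\qquad S(x,y)=x^2y-[2]xyx+yx^2,\\
[k;0]=\frac{k-k\inv}{q-q\inv},\qquad \{k;m\}=q^mk+q^{-m}k\inv.
\end{gather*}
Let $I=\{1,\dots,n-1\}$ and $r=\lfloor n/2\rfloor$. Let $\U=U_q(\frsl_n)$, with generators $E_i,F_i,K_i^{\pm1}$ and Cartan matrix $(a_{i,j})$. The subalgebra $\Ui\subset\U$ is generated by elements $B_i$ $(i\in I)$ and $k_j^{\pm1}$ $(j\in J)$, together with $E_j$ $(j\in J)$ in type AII. We list these elements, with the parameters of \cite[Section 4]{Wa21}, and a set $I_\otimes$ of marked vertices.
\begin{itemize}
\item Type AI: $\frk=\frso_n$, $n\ge3$. Here $J=\emptyset$, $I_\otimes=\{j\in I\mid j\text{ odd}\}$, and $B_i=F_i+q\inv E_iK_i\inv$.
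\item Type AII: $\frk=\frsp_{n}$, $n=2r$. Here $J=\{j\in I\mid j\text{ odd}\}$, $I_\otimes=\emptyset$, and $k_j=K_j$. We have $B_i=F_i$ for odd $i$, and $B_i=F_i+q[E_{i+1},[E_{i-1},E_i]_{q\inv}]_{q\inv}K_i\inv$ for even $i$.
\item Type AIII: $\frk=\frs(\frgl_r\oplus\frgl_{n-r})$. Here $J=\{j\in I\mid j<n/2\}$, $I_\otimes=I\cap\{n/2\}$, $k_j=K_jK_{n-j}\inv$, and $B_i=F_i+\varsigma_iE_{n-i}K_i\inv$. We take $\varsigma_i=1$, except that $\varsigma_r=q\inv$ for even $n$ and $\varsigma_{r+1}=q$ for odd $n$. Write $f_j=B_j$ and $e_j=B_{n-j}$ for $j\in J$.
\end{itemize}
The pair $(\frsl_2,\frso_2)$ is counted as type AIII.

By \cite{Le03} (see also \cite[Section 7]{Ko14}), the following relations define $\Ui$. The $k_j$ commute with each other, and $k_jB_i=q^{-c_{j,i}}B_ik_j$, where $c_{j,i}=a_{j,i}$ in type AII and $c_{j,i}=a_{j,i}-a_{n-j,i}$ in type AIII. In type AII,
$$[E_i,E_j]=0,\qquad k_jE_i=q^{2\delta_{i,j}}E_ik_j,\qquad [E_j,B_i]=\delta_{i,j}[k_j;0].$$
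Finally, $[B_i,B_j]=0$ for $|i-j|>1$ and $S(B_i,B_j)=0$ for $|i-j|=1$, with these exceptions:
\begin{align*}
&\text{AI:}&&S(B_i,B_{i\pm1})=B_{i\pm1};\\
&\text{AII, $i$ even:}&&S(B_i,B_{i\pm1})=\{k_{i\pm1};1\}E_{i\mp1}+(q-q\inv)^2B_{i\pm1}E_{i\pm1}E_{i\mp1};\\
&\text{AIII, $i<r$:}&&[e_i,f_i]=[k_i;0];\\
&\text{AIII, $n$ even:}&&S(B_r,B_{r\pm1})=B_{r\pm1};\\
&\text{AIII, $n$ odd:}&&S(f_r,e_r)=-[2]f_r\{k_r;-1\},\quad S(e_r,f_r)=-[2]\{k_r;-1\}e_r.
\end{align*}

\subsection{Two classical limits}
Set $H_j=(k_j-1)/(q-1)$. We call $H_j,k_j\inv$ $(j\in J)$ and $B_j$ $(j\in I_\otimes)$ the \emph{Cartan generators}. They commute with each other. We give them degree $0$, and we give the remaining generators $B_i,E_j$ degree $1$. Let $A$ be the $R$-subalgebra of $\Ui$ generated by all of these.

The usual specialization $\U\rightsquigarrow U(\frsl_n)$ \cite[Section 3.4]{HK02}, which sends $E_i$, $F_i$, $(K_i-1)/(q-1)$ to the Chevalley generators and $K_i$ to $1$, gives a homomorphism $A/\hbar A\to U(\frsl_n)$, $x\mapsto\ol x$. In terms of matrix units, $\ol{B_i}-\sE_{i+1,i}$ equals $\sE_{i,i+1}$ in type AI, $-\sE_{i-1,i+2}$ for even $i$ in type AII, and $\sE_{n-i,n-i+1}$ in type AIII. The matrices $\ol{H_j},\ol{E_j},\ol{B_i}$ generate $\frk$. Let $\frt'\subset\frk$ be the abelian subalgebra with basis $\ol{H_j}$ $(j\in J)$, $\ol{B_j}$ $(j\in I_\otimes)$.

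Each defining relation can be written as an $R$-linear relation between words in the generators of $A$. To do so, substitute
$$k_j=1+(q-1)H_j,\qquad [k_j;0]=\frac{q}{q+1}H_j(1+k_j\inv),$$
and rewrite $k_jy=q^cyk_j$ as $[H_j,y]_{q^c}=\frac{q^c-1}{q-1}y$. Setting $q=1$ forces $k_j\inv=1$ and gives the relations below with $\eta=1$. Keeping only the words of top degree in each relation, and then setting $q=1$, gives them with $\eta=0$:
\begin{gather*}
[H_i,H_j]=[E_i,E_j]=0,\quad [H_j,B_i]=-c_{j,i}B_i,\quad [H_j,E_i]=2\delta_{i,j}E_i,\quad [E_j,B_i]=\eta\delta_{i,j}H_j,\\
[B_i,B_j]=0\ \text{ for }|i-j|>1,\quad\text{except that }[e_i,f_i]=\eta H_i\ \text{ for $i<r$ in type AIII},
\end{gather*}
and, for $|i-j|=1$,
$$
[B_i,[B_i,B_j]]=\begin{cases}
B_j&\text{if }i\in I_\otimes,\\
\eta B_j&\text{in type AI, $i$ even},\\
2\eta E_{2i-j}&\text{in type AII, $i$ even},\\
-4\eta B_i&\text{in type AIII, $i+j=n$},\\
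0&\text{otherwise}.
\end{cases}
$$
Let $\frk_\eta$ be the complex Lie algebra with this presentation.

Let $\su_1,\dots,\su_n$ be the standard basis of $\C^n$. Divide it into blocks of size one or two by joining $\su_j$ and $\su_{j+1}$ for $j\in I_\otimes$. Let $\fru$ be the Lie algebra of strictly block lower triangular matrices.

\begin{lem}\label{limits}
\ \begin{enumerate}
\item The map $A/\hbar A\to U(\frk)$ is an isomorphism.
\item There is a surjective homomorphism $\varphi:\frk_0\to\frt'\oplus\fru\subset\frsl_n$ with
$$H_j\mapsto\ol{H_j},\quad E_j\mapsto0,\quad B_j\mapsto\ol{B_j}\ (j\in I_\otimes),\quad B_i\mapsto\sE_{i+1,i}\ (i\notin I_\otimes).$$
Its kernel is spanned by the $E_j$. In particular, $\dim\frk_0<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Filter $\frk_\eta$ by the number of letters $B_i$ $(i\in I)$ in a bracket. The zeroth term is spanned by the $H_j$ and $E_j$. The positive part of the associated graded Lie algebra is generated by the classes of the $B_i$, and these satisfy the Serre relations of type $A_{n-1}$. By Serre's theorem, that part has dimension at most $\binom n2$. So $\frk_\eta$ is spanned by the $H_j$, the $E_j$, and $\binom n2$ further elements. In each type, the total number is $\dim\frk$.

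Hence the surjection $\frk_1\to\frk$ is bijective. In $U(\frk_1)\to A/\hbar A\to U(\frk)$, the first map is surjective and the composite is bijective. This proves (1).

The matrices in (2) satisfy the relations of $\frk_0$. For $i\notin I_\otimes$, the $\frt'$-module generated by $\sE_{i+1,i}$ consists of all maps from the block of $\su_i$ to the next block. Such maps generate $\fru$, so $\varphi$ is onto. Since $\dim(\frt'\oplus\fru)=|J|+\binom n2$, the spanning set above shows that the $E_j$ span the kernel.
\end{proof}

We identify $\frt'$ with the span of $H_j$ $(j\in J)$ and $B_j$ $(j\in I_\otimes)$ in $\frk_0$. The relations show that every generator of degree one of $\frk_0$ is a sum of $\frt'$-eigenvectors of nonzero weights.

\subsection{Cartan subalgebras}\label{cartan}
We now fix elements $t_i\in A$ such that the $\ol{H_j}$ and $\ol{t_i}$ form a basis of a Cartan subalgebra $\frt\supset\frt'$ of $\frk$, and we choose positive roots. Set $W_i=\C\su_{2i-1}+\C\su_{2i}$ for $i\le r$, and $W_{r+1}=\C\su_n$ if $n$ is odd.

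In type AI, set $t_i=B_{2i-1}$ for $1\le i\le r$. Let $(\eps_i)$ be the basis dual to $(\ol{t_i})$, and put $\eps_{r+1}=0$ if $n$ is odd. The positive roots are $\eps_i\pm\eps_j$ $(i<j)$.

In type AII there are no $t_i$. Let $(\eps_i)$ be dual to $((-1)^{i+1}\ol{H_{2i-1}})$. The positive roots are $2\eps_i$ and $\eps_j\pm\eps_i$ $(i<j)$. In both types, $\frt=\frt'$ and the weights of $W_i$ are $\pm\eps_i$.

In type AIII, set $t_r=B_r$ for even $n$, $t_r=[e_r,f_r]_q-[k_r;0]$ for odd $n$, and
\begin{equation}\label{ti}
t_i=[e_i,[t_{i+1},f_i]_q]_{q\inv}+k_it_{i+1}\qquad(1\le i<r).
\end{equation}
These elements commute with all $k_j$. Let $\sE^\pm_{a,b}$ be the matrix units of the basis $\su_i^\pm=\su_i\pm\su_{n+1-i}$ $(i\le r)$, completed by $\su^+_{r+1}=\su_{r+1}$ for odd $n$. For $i<r$ we have $\ol{e_i}=\sE^+_{i,i+1}+\sE^-_{i,i+1}$ and $\ol{f_i}=\sE^+_{i+1,i}+\sE^-_{i+1,i}$. For odd $n$ we have $\ol{e_r}=\sE^+_{r,r+1}$ and $\ol{f_r}=2\sE^+_{r+1,r}$. It follows that $\ol{t_i}=\sE^+_{i,i}-\sE^-_{i,i}$. We take the $\sE^\pm_{a,b}$ with $a<b$ as positive root vectors. The simple coroots are then
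\begin{equation}\label{coroots}
\tfrac12\bigl(\ol{H_i}\pm(\ol{t_i}-\ol{t_{i+1}})\bigr)\quad(i<r),\qquad\text{and}\quad\tfrac12(\ol{H_r}+\ol{t_r})\quad\text{if $n$ is odd}.
\end{equation}

In every type there is an element $\rho\in\frt'$ on which all simple roots take the value $1$. In type AIII we take the traceless part of the diagonal matrix with entries $|a-\frac{n+1}2|$, $1\le a\le n$. This lies in the span of the $\ol{H_j}$.

\section{Classical weight modules}\label{cwm}
\subsection{Weights}
\begin{defi}
A $\Ui$-module over $\K$ is a \emph{classical weight module} if $H_j$ $(j\in J)$ and $B_j$ $(j\in I_\otimes)$ act diagonally with eigenvalues in $\K_1$.
\end{defi}

Let $\mu:\frt'\to\OO$ be $\C$-linear. A vector $u$ has \emph{weight} $\mu$ if
$$k_ju=q^{\mu(\ol{H_j})}u\quad(j\in J),\qquad B_ju=[\mu(\ol{B_j})]u\quad(j\in I_\otimes).$$
A module over $\F$ spanned by such vectors is a \emph{weight module}. By \eqref{bij}, a classical weight module becomes a weight module after extension of scalars. We call $\mu(\rho)$ the \emph{level} of $\mu$. Let $\Gamma\subset(\frt')^*$ be the group of forms taking integer values on our basis of $\frt'$. Levels in one coset of $\Gamma$ differ by rational numbers, so they can be compared.

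\begin{lem}\label{shift}
Let $u$ have weight $\mu$, and let $y$ be a generator of degree one. Then $yu$ is a sum of vectors of weights $\mu+\gamma$, where $\gamma\in\Gamma$ satisfies $k_jyk_j\inv=q^{\gamma(\ol{H_j})}y$, and $\gamma(\ol{B_j})$ is $\pm1$ if $y\in\{B_{j-1},B_{j+1}\}$ and $0$ otherwise. Each summand is obtained from $yu$ by applying a polynomial in the Cartan generators with coefficients in $\OO$.
\end{lem}

\begin{proof}
The only Cartan generators needing attention are the $B_j$ with $j\in I_\otimes$ and $y=B_{j\pm1}$. If $B_ju=[a]u$, then the relation $S(B_j,y)=y$ gives
$$(B_j-[a+1])(B_j-[a-1])yu=(B_j^2-[2][a]B_j+[a]^2-1)yu=0.$$
The difference $[a+1]-[a-1]=q^a+q^{-a}$ is a unit of $\OO$, so the two eigenprojections have coefficients in $\OO$.
\end{proof}

In particular, a module generated by a weight vector is a weight module, and its weights lie in one coset of $\Gamma$. Distinct weights $\mu$ of such a module have distinct reductions $\ol\mu\in(\frt')^*$.

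\subsection{Graded limits and lattices}
Let $v$ be a nonzero weight vector in a $\Ui$-module. Let $L_d$ be the $\OO$-span of the vectors $wv$, where $w$ is a word of degree at most $d$. Thus $L_{-1}=0$ and $L_0=\OO v$. By Lemma \ref{shift} and induction, $L_d$ is spanned over $\OO$ by finitely many weight vectors. Define the \emph{graded limit}
$$Q=\bigoplus_{d\ge0}Q_d,\qquad Q_d=L_d/(L_{d-1}+\mm L_d).$$
Each generator induces a homogeneous operator of its own degree on $Q$, and these operators satisfy the relations with $\eta=0$. So $Q$ is a $\frk_0$-module, generated by the class $\ol v\in Q_0$ of $v$. The algebra $\frt'$ acts by $\ol\mu$ on the image $Q_{d,\ol\mu}$ of the weight component $L_{d,\mu}$. By Nakayama's lemma,
\begin{equation}\label{nak}
Q_{d,\ol\mu}=0\quad\Longrightarrow\quad L_{d,\mu}=L_{d-1,\mu}.
\end{equation}

A \emph{lattice} in a finite-dimensional module $M$ is a finitely generated $A$-stable $\OO$-submodule spanning $M$. As $\OO$ is a valuation ring, a lattice is free of rank $\dim M$.

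\begin{prop}\label{lattice}
Every finite-dimensional weight module $M$ has a lattice.
\end{prop}

\begin{proof}
It suffices to show that $\dim Q<\infty$ for every weight vector $v\in M$. Indeed, the chain $(L_d)$ then stabilizes by \eqref{nak}, and we may add up the resulting $A$-stable modules as $v$ runs over a basis.

Let $\frl\subset\End_\C Q$ be the image of $\frk_0$, and let $\frn$ be the span of the nilpotent operators in $\frl$. If $x,y\in\frl$ are nilpotent, then so is the element
$$e^{sx}ye^{-sx}=y+s[x,y]+\tfrac{s^2}{2}[x,[x,y]]+\cdots\in\frl$$
for each $s\in\C$. The sum is finite, so each coefficient lies in $\frn$. Hence $\frn$ is a subalgebra. (This device is familiar from the theory of integrable modules.)

The module $Q$ has finitely many weights. So every $\frt'$-eigenvector of nonzero weight in $\frk_0$ acts nilpotently. The subalgebra generated by these eigenvectors is $\frt'$-stable and contains all generators of degree one. Together with $\frt'$ it therefore spans $\frk_0$. Thus $\frl$ has a finite basis consisting of nilpotent operators and images of elements of $\frt'$. Each basis element satisfies a nonzero polynomial equation on $Q$. By the PBW theorem, $Q=U(\frl)\ol v$ is finite-dimensional.
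\end{proof}

\subsection{Highest weight theory}\label{hw}
In type AII, set $Y_i=[B_{2i+1},B_{2i}]_q$ and $B'_{2i}=[B_{2i-1},Y_i]_q$ for $i<r$.

\begin{defi}\label{hwdef}
Let $\lm:\frt\to\OO$ be $\C$-linear, and put $a_j=\lm(\ol{H_j})$ and $m_i=\lm(\ol{t_i})$. A nonzero vector $v$ is a \emph{highest weight vector of highest weight $\lm$} if $k_jv=q^{a_j}v$ and $t_iv=[m_i]v$ for all $j,i$, and $v$ is killed by the following elements, whenever they are defined:
\begin{itemize}
\item AI: $(t_i-[m_i-1])B_{2i}$;
\item AII: $E_{2i-1},B'_{2i}$ for odd $i$, and $B_{2i-1},B_{2i}$ for even $i$;
\item AIII: $e_j$.
\end{itemize}
\end{defi}

By Lemma \ref{shift}, each listed element sends a vector of weight $\lm|_{\frt'}$ to a sum of vectors of higher level.

\begin{prop}\label{top}
If $v$ is a highest weight vector, then $\Ui v$ is the direct sum of $\F v$ and weight spaces of lower level.
\end{prop}

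\begin{proof}
Form the graded limit of $v$, and let $\frp=\{x\in\frk_0\mid x\ol v\in\C\ol v\}$. This is a subalgebra containing $\frt'$. We claim that it contains all eigenvectors of $\ad\rho$ with eigenvalue $\ge0$. Given this, the PBW theorem shows that all weights of $Q_d$, $d>0$, have lower level than $\ol v$, and \eqref{nak} finishes the proof.

No $E_j$ has level zero, and those of positive level lie in $\frp$. By Lemma \ref{limits}, it remains to show that $\varphi(\frp)$ contains the part of $\fru$ of level $\ge0$.

\emph{Type AI.} Here $\fru=\bigoplus_{i<j}\Hom(W_i,W_j)$. The equation $(t_i-\ol{m_i}+1)B_{2i}\ol v=0$ says that the components of $B_{2i}\in\frk_0$ of weights $\eps_i\pm\eps_{i+1}$ kill $\ol v$. Their images are nonzero maps from the line of weight $-\eps_i$ in $W_i$ to the lines of weight $\pm\eps_{i+1}$ in $W_{i+1}$. Taking brackets composes such maps along
$$-\eps_i\to-\eps_{i+1}\to\dots\to-\eps_{j-1}\to\pm\eps_j,$$
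which produces all positive weights $\eps_i\pm\eps_j$.

\emph{Type AII.} Here $\fru$ is spanned by $\bigoplus_{i<j}\Hom(W_i,W_j)$ and the $\varphi(B_{2i-1})$. The latter have level $\geq 0$ only for even $i$, and then $B_{2i-1}\in\frp$. For odd $i<r$, the identity
$$[E_{2i-1},B'_{2i}]=[[k_{2i-1};0],Y_i]_q=Y_ik_{2i-1}\inv$$
shows that $Y_i$ kills $v$, as $B'_{2i}$ does. So $\varphi(\frp)$ contains $\sE_{2i+2,2i}$ and $\sE_{2i+2,2i-1}$. For even $i<r$, the elements $B_{2i}$ and $[B_{2i},B_{2i-1}]$ give $\sE_{2i+1,2i}$ and $\sE_{2i+1,2i-1}$. In both cases we obtain all maps from $W_i$ to the line of weight $\eps_{i+1}$. Composing along $\mp\eps_i\to\eps_{i+1}\to\dots\to\eps_j$ produces all weights $\eps_j\pm\eps_i$.

\emph{Type AIII.} For $a<b$, the matrix $\sE_{b,a}$ has level $\ge0$ exactly when $a+b\ge n+1$. The $e_j$ give $\sE_{b+1,b}\in\varphi(\frp)$ for all $b>n/2$. The words of top degree in $t_i$ define an element $\tilde t_i\in\frk_0$. Namely, $\tilde t_r$ is $B_r$ or $[e_r,f_r]$, and $\tilde t_i=[e_i,[\tilde t_{i+1},f_i]]$. Since $t_iv\in L_0$, we have $\tilde t_i\in\frp$. By descending induction, $\varphi(\tilde t_i)=\sE_{n+1-i,i}$ for $i<n/2$, while $\varphi(\tilde t_r)=\sE_{r+1,r}+\sE_{r,r+1}$ for even $n$. Brackets with the $\sE_{b+1,b}$ raise the row index. Starting from $\varphi(\tilde t_a)$ if $a\le n/2$, and from $\sE_{a+1,a}$ otherwise, we reach every $\sE_{b,a}\in\fru$ with $a+b\ge n+1$.
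\end{proof}

Let $\LL\subset\F$ be a field containing $\C(q)$ and all $q^{a_j},q^{m_i}$. Let $M_\LL(\lm)$ be the quotient of the $\imath$quantum group over $\LL$ by the left ideal expressing the equations of Definition \ref{hwdef}. Then $\F\otimes_\LL M_\LL(\lm)=M_\F(\lm)$.

\begin{cor}\label{unique}
If some module has a highest weight vector of highest weight $\lm$, then $M_\LL(\lm)$ has a unique irreducible quotient $V_\LL(\lm)$. Its highest weight vector is unique up to a scalar, and $\F\otimes_\LL V_\LL(\lm)\simeq V_\F(\lm)$.
\end{cor}

\begin{proof}
The module $M_\LL(\lm)$ is nonzero. By Proposition \ref{top}, every proper submodule lies in the levels below that of the generator, hence so does their sum. By the same proposition, any highest weight vector of $V_\LL(\lm)$ spans its top level. In particular, all endomorphisms of $V_\LL(\lm)$ are scalars. By the density theorem, it stays irreducible over $\F$.
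\end{proof}

In this situation we say that $V(\lm)$ \emph{exists}.

\subsection{Rigidity}\label{rigidity}
The center $\frz$ of $\frk$ has dimension one in type AIII and is zero otherwise.

\begin{lem}\label{rigid}
There is an $R$-algebra isomorphism $U(\frk)[[\hbar]]\simeq\widehat A:=\varprojlim A/\hbar^mA$ which is the identity modulo $\hbar$.
\end{lem}

\begin{proof}
Under the adjoint action, $U(\frk)$ is a direct sum of finite-dimensional modules on which $\frz$ acts trivially. By Whitehead's two lemmas, $H^p([\frk,\frk],U(\frk))=0$ for $p=1,2$. Since also $\bigwedge^2\frz^*=0$, the K\"unneth formula gives $H^2(\frk,U(\frk))=0$.

As $A$ is torsion-free, Lemma \ref{limits} gives $\hbar^mA/\hbar^{m+1}A\simeq U(\frk)$. So the obstructions to lifting the Lie algebra map $\frk\to A/\hbar A$ successively to $A/\hbar^2A,A/\hbar^3A,\dots$ lie in $H^2(\frk,U(\frk))$, and they vanish. The resulting homomorphisms $U(\frk)[\hbar]/(\hbar^m)\to A/\hbar^mA$ are bijective on each $\hbar$-adic layer. Pass to the limit.
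\end{proof}

Fix such an isomorphism. Let $M$ be a finite-dimensional module with a lattice. In a basis of the lattice, $A$ acts by matrices over some $\C[[\hbar^{1/m}]]$, and these matrices form a finitely generated $R$-module. So the action extends continuously to $\widehat A=U(\frk)[[\hbar]]$. By Nakayama's lemma, $A$, $\widehat A$ and $R\otimes U(\frk)$ have the same image. Hence
\begin{equation}\label{transfer}
\text{\parbox{0.82\textwidth}{$M$ is a module over $\F\otimes\frk$ with the same submodules, and an element $\sum_m\hbar^mx_m$ of $A$, with $x_m\in U(\frk)$, acts by the corresponding convergent series.}}
\end{equation}

In type AIII, set $g=t_r$ for even $n$ and $g=[k_r;0]$ for odd $n$. Then $g$ acts by $[\mu(\ol g)]$ on vectors of weight $\mu$. Since $\ol g\notin[\frk,\frk]$, there is a unique character $\chi$ of $\frk$ with $\chi(\ol g)=1$. In the other types, set $\chi=0$.

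Let $V$ be a finite-dimensional irreducible complex $\frk$-module on which $\frz$ acts trivially, and let $\nu\in\frt^*$ be its highest weight. For $c\in\OO$, let $x\in\frk$ act on $\OO\otimes V$ by $x+c\chi(x)$. This extends to $U(\frk)[[\hbar]]$, and so gives an action of $A$. The defining relations of $\Ui$ hold in $A$. Therefore $\F\otimes V$ becomes a $\Ui$-module with lattice $\OO\otimes V$. We denote it by $V_c$.

\begin{prop}\label{irr}
The finite-dimensional irreducible weight modules are precisely the $V_c$. The weights of $V_c$ reduce to the $\frt'$-weights of $V$ shifted by $\ol c\chi$, with the same multiplicities. The top level of $V_c$ is spanned by a single highest weight vector, whose highest weight $\lm$ satisfies $\ol\lm=\nu+\ol c\chi$.
\end{prop}

\begin{proof}
By Proposition \ref{lattice} and \eqref{transfer}, a finite-dimensional irreducible weight module is irreducible over $\F\otimes\frk$. The center acts by scalars, which lie in $\OO$ because they preserve a lattice. So the module is some $V_c$.

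Conversely, $V_c$ is irreducible by \eqref{transfer}. The Cartan generators have a common eigenvector in it, and the eigenvalues lie in $\OO$. By \eqref{bij} this is a weight vector, so $V_c$ is a weight module by Lemma \ref{shift}. Distinct weights have distinct reductions. Hence the projections onto the weight spaces are polynomials over $\OO$ in the Cartan generators, and $L=\OO\otimes V$ is the direct sum of its weight components. Reducing modulo $\mm$ gives the second assertion.

All simple roots are positive on $\rho$, so the top level of $V$ is its highest weight line. Thus the top level of $L$ is $\OO v$ for one vector $v$. The $t_i$ preserve $L$ and levels, so $t_iv\in\OO v$. The elements listed in Definition \ref{hwdef} raise the level, so they kill $v$. Finally, $v$ reduces to a highest weight vector of $L/\mm L$, which gives $\ol\lm$.
\end{proof}

\section{Classification}\label{classification}
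Keep the notation of Proposition \ref{irr}, let $v\in V_c$ be a highest weight vector, and let $a_j,m_i$ be the coordinates of $\lm$. In the next three subsections we check that
\begin{equation}\label{rational}
\lm(\alpha^\vee)\in\Q\quad\text{for each simple coroot }\alpha^\vee.
\end{equation}
We use the following fact \cite[Chapter 2]{J96}. A finite-dimensional module over $U_q(\frsl_2)=\langle e,f,k^{\pm1}\rangle$ is a direct sum of modules with a basis $u,fu,\dots,f^Nu$, where $eu=f^{N+1}u=0$ and $ku=\pm q^Nu$. In a weight module only the sign $+$ occurs.

\subsection{$(\frsl_n,\frso_n)$}
First let $n=3$. By Proposition \ref{irr}, there is just one irreducible weight module of each finite dimension. It is therefore isomorphic to its twist by the automorphism $B_1\mapsto-B_1$, $B_2\mapsto B_2$. So if $[a]$ is an eigenvalue of $B_1$, then so is $[-a]$. Lemma \ref{shift} gives $2a\in\Z$.

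In general, $t_i=B_{2i-1}$ and an adjacent generator satisfy the relations for $n=3$. Passing to composition factors of the restriction, we get $2m_i\in\Z$. This proves \eqref{rational}.

\subsection{$(\frsl_{2r},\frsp_{2r})$}
Each triple $(E_j,B_j,k_j)$, $j\in J$, satisfies the relations of $U_q(\frsl_2)$. Hence $a_j\in\Z$, which proves \eqref{rational}.

\subsection{$(\frsl_n,\frs(\frgl_r\oplus\frgl_{n-r}))$}
For $i<r$, the triple $(e_i,f_i,k_i)$ satisfies the relations of $U_q(\frsl_2)$, so $a_i\in\Z$. We find the $m_i$ by moving $v$ to other extremal vectors. Call $u\in V_c$ \emph{$i$-extremal} if it spans a joint eigenspace of the $k_j$ and is killed by all $e_j$ with $j\ge i$. Such a vector is an eigenvector of every $t_j$. The vector $v$ is $i$-extremal for all $i$, because $\rho$ lies in the span of the $\ol{H_j}$.

\begin{lem}\label{extremal}
Let $i<r$, and let $u$ be $i$-extremal with $k_iu=q^Nu$. Then $f_i^Nu$ is $(i+1)$-extremal, and the eigenvalue of $t_{i+1}$ on $f_i^Nu$ equals that of $t_i$ on $u$.
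\end{lem}

\begin{proof}
Write $e,f,k,t$ for $e_i,f_i,k_i,t_{i+1}$. The operator $f^N$ is a bijection between the $k$-eigenspaces for $q^N$ and $q^{-N}$. It commutes with each $k_j$ up to a scalar, and it commutes with $e_j$ for $j>i$. This proves the first assertion.

We have $S(f,t)=0$. Indeed, each monomial in the formula defining $t$ has exactly one factor $y\in\{B_{i+1},k_{i+1}^{\pm1}\}$, and $S(f,y)=0$. The other factors are $e_{i+1}$ or $t_{i+2}$, which commute with $f$.

Let $\pi$ be a $U_q(\frsl_2)$-linear projection of $V_c$ onto the span of $u,fu,\dots,f^Nu$. Since $t$ commutes with $k$, we have $\pi(tf^pu)=\tau_pf^pu$ for some scalars $\tau_0,\dots,\tau_N$. From $S(f,t)=0$ we get $\tau_p-[2]\tau_{p+1}+\tau_{p+2}=0$ for $p\le N-2$. So $\tau_p=\alpha q^p+\beta q^{-p}$ for some $\alpha,\beta\in\F$. By \eqref{ti}, $t_iu=e(tf-qft)u+ktu$. Using $efu=[N]u$, we obtain
$$\pi(t_iu)=\bigl([N](q\inv-q)\beta+q^N(\alpha+\beta)\bigr)u=(\alpha q^N+\beta q^{-N})u=\tau_Nu.$$
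Thus both eigenvalues equal $\tau_N$.
\end{proof}

Fix $i\le r$. Applying the lemma $r-i$ times, starting from $v$, we find an $r$-extremal vector $u$ with $t_ru=[m_i]u$.

If $n$ is even, then $t_r$ is a Cartan generator, and Lemma \ref{shift} gives $m_i\in m_r+\Z$.

Let $n$ be odd. Then $e_ru=0$ and $k_ru=q^au$ with $a\in a_r+\Z$. We claim that
$$e_rf_r^pu=\theta_pf_r^{p-1}u,\qquad\text{where }\ \theta_p=[p]\bigl([m_i]+[a+2-2p]\bigr).$$
For $p=1$ this is the definition of $t_r$. The inductive step follows by applying $S(f_r,e_r)=-[2]f_r\{k_r;-1\}$ to $f_r^{p-1}u$, since $\theta_0=0$ and
$$\theta_{p+1}-[2]\theta_p+\theta_{p-1}=-[2](q^{a+2-3p}+q^{-a-2+3p}).$$
Now $f_r$ is nilpotent on $V_c$, as it shifts weights. For the least $p$ with $f_r^pu=0$ we get $\theta_p=0$, that is, $m_i=2p-2-a$. Hence $m_i\in-a_r+\Z$.

In view of \eqref{coroots}, this proves \eqref{rational} for both parities of $n$.

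\subsection{The classification theorem}
We call $\lm:\frt\to\OO$ \emph{dominant integral} if its values on the simple coroots lie in $\Z_{\ge0}$.

\begin{prop}\label{overF}
The highest weights of the modules $V_c$ are precisely the dominant integral weights.
\end{prop}

\begin{proof}
By \eqref{rational}, $\lm(\alpha^\vee)$ equals its reduction $\nu(\alpha^\vee)$. So $\lm=\nu+c'\chi$ for some $c'\in\OO$, and $\lm$ is dominant integral. Every dominant integral weight has the form $\nu+c'\chi$. It remains to show, in type AIII, that $c'$ takes all values as $c$ varies with $V$ fixed.

We compute the trace of $g$ on $V_c$ in two ways. By Lemma \ref{shift} and Proposition \ref{irr}, the weights of $V_c$ are the $\xi+c'\chi$, where $\xi$ runs over the $\frt'$-weights of $V$ with multiplicity. So the trace is $P_1(c')$, where $P_1(x)=\sum_\xi[\xi(\ol g)+x]$. On the other hand, expanding $g=\ol g+\hbar g_1+\cdots$ in $U(\frk)[[\hbar]]$ expresses the trace as $P_2(c)$ with $P_2\in\C[x][[\hbar]]$. Both series are congruent to $(\dim V)x+\tr_V\ol g$ modulo $\hbar$. By \eqref{bij}, the map $c\mapsto c'=P_1\inv(P_2(c))$ is a bijection of $\OO$.
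\end{proof}

We now return to $\K$. Let $\frt^*_\Lambda$ be the set of $\lm$ whose coordinates $a_j,m_i$ lie in $\Lambda$. Equivalently, the eigenvalues of $H_j$ and $t_i$ prescribed by $\lm$ lie in $\K_1$. For such $\lm$, write $V(\lm)=V_\K(\lm)$.

\begin{theo}\label{main}
Every finite-dimensional irreducible classical weight module is isomorphic to $V(\lm)$ for a unique $\lm\in\frt^*_\Lambda$. For $\lm\in\frt^*_\Lambda$, the following conditions are equivalent.
\begin{enumerate}
\item $V(\lm)$ exists and is finite-dimensional.
\item $\lm$ is dominant integral. Explicitly:
\begin{itemize}
\item AI: $m_i-m_{i+1}\in\Z_{\ge0}$ for $i<r$; in addition, $2m_r\in\Z_{\ge0}$ if $n$ is odd, and $m_{r-1}+m_r\in\Z_{\ge0}$ if $n$ is even.
\item AII: the $a_j$ are integers with $0\le a_1\le-a_3\le a_5\le-a_7\le\cdots$.
\item AIII: $a_i\pm(m_i-m_{i+1})\in2\Z_{\ge0}$ for $i<r$; in addition, $a_r+m_r\in2\Z_{\ge0}$ if $n$ is odd.
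\end{itemize}
\end{enumerate}
When they hold, $V(\lm)$ is a classical weight module with the same dimension as the irreducible $\frk$-module of highest weight $\ol\lm$. It is defined over $\C(q,q^{a_j},q^{m_i})$.
\end{theo}

\begin{proof}
By Corollary \ref{unique}, condition (1) can be tested over $\F$. By Proposition \ref{irr}, it then says that some $V_c$ has highest weight $\lm$. By Proposition \ref{overF}, this is equivalent to (2). The last assertions follow from Lemma \ref{shift}, Proposition \ref{irr} and Corollary \ref{unique}.

Let $M$ be a finite-dimensional irreducible classical weight module. By Burnside's theorem, $\F\otimes_\K M$ is irreducible. So it is some $V_c$, with highest weight $\lm=\nu+c'\chi$. On our basis of $\frt$, the values of $\nu$ are rational and those of $\chi$ are integers. In type AIII we have $\lm(\ol g)\in\Lambda$ because $M$ is classical, and hence $c'\in\Lambda$. Therefore $\lm\in\frt^*_\Lambda$ in all types. The weight spaces of $\F\otimes_\K M$ are defined over $\K$, so $M$ contains a highest weight vector and $M\simeq V(\lm)$. Corollary \ref{unique} gives the uniqueness of $\lm$.
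\end{proof}

\begin{cor}\label{ss}
All finite-dimensional classical weight modules are semisimple.
\end{cor}

\begin{proof}
Semisimplicity may be checked over $\F$. By Proposition \ref{lattice}, \eqref{transfer} and Weyl's theorem, it suffices to show that $\frz$ acts diagonally. Otherwise we are in type AIII, and there is a submodule $D\otimes V$, with $D=\F[z]/(z^2)$, on which $x\in\frk$ acts by $x+(c+z)\chi(x)$ for some $c\in\OO$. The $D$-linear trace of $g$ on it is $P_2(c)+P_2'(c)z$, and $\ol{P_2'(c)}=\dim V\ne0$. But $g$ is diagonalizable over $\F$. Its eigenspaces are direct summands of a free $D$-module, hence free. So the trace lies in $\F$, a contradiction.
\end{proof}

\subsection{Signs and comparison of notation}
The theorems of \cite[Section 4]{Wa21} also allow signs in the highest weight. Let $\sigma\in\{\pm1\}^{J\cup I_\otimes}$. Put $s_i=\sigma_{2i-1}$ in type AI and $s_i=\sigma_i\cdots\sigma_r$ in type AIII. Define a highest weight vector \emph{of type $\sigma$} by replacing $q^{a_j}$, $[m_i]$, $[m_i-1]$ in Definition \ref{hwdef} with $\sigma_jq^{a_j}$, $s_i[m_i]$, $s_i[m_i-1]$.

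\begin{cor}
Let $\lm\in\frt^*_\Lambda$. An irreducible $\Ui$-module over $\K$ with a highest weight vector of type $\sigma$ and highest weight $\lm$ is finite-dimensional if and only if $\lm$ is dominant integral. For each $\sigma$ and each dominant integral $\lm$, there is exactly one such module up to isomorphism.
\end{cor}

\begin{proof}
Multiply $k_j$ $(j\in J)$ and $B_j$ $(j\in I_\otimes)$ by $\sigma_j$. In type AII, also multiply $E_j$ by $\sigma_j$, and $B_i$ by $\sqrt{\sigma_{i-1}\sigma_{i+1}}$ for even $i$. In type AIII, also multiply $e_j$ by $\sigma_j$. This preserves the defining relations and multiplies $t_i$ by $s_i$. Twisting by this automorphism reduces the assertions to Theorem \ref{main}.
\end{proof}

\begin{rem}
The notation of \cite{Wa21} is related to ours as follows. On a classical weight module, the operators $l_j$ of that paper act by $q^m$ where the corresponding $B_j$ or $t_j$ acts by $[m]$. In type AI, its raising operators extract the components of $B_{2i}v$ of weights $\lm+\eps_i\pm\eps_{i+1}$, and their vanishing is our condition. In type AIII, its additional raising operators $[e_i,t_{i+1}]_{q\inv}$ automatically kill our highest weight vectors. The elements $t_i$ are written there as $T^\imath_i\cdots T^\imath_{r-1}(t_r)$. Formula \eqref{ti} appears in \cite[Sections 4.4 and 4.5]{Wa21} for $i=r-1$, and the automorphism $(T^\imath_{i+1}T^\imath_i)\cdots(T^\imath_{r-1}T^\imath_{r-2})$ carries it to general $i$.

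The general results of \cite[Section 3.3]{Wa21} assume that the $t_i$ act diagonally, with eigenvalues in $\K_1$, on the vectors killed by the raising operators. Theorem \ref{main} and Corollary \ref{ss} do not need this assumption.
\end{rem}

\begin{rem}
Our lists differ in three small points from those printed in the arXiv version of \cite{Wa21}. For $\frso_{2r}$, the number $m_r$ may be negative, as the twist by $B_{2r-1}\mapsto-B_{2r-1}$ shows. For $\frs(\frgl_r\oplus\frgl_{r+1})$, the eigenvalue of $l_r$ is $q^{2n_r}K\inv$ in the notation used there, not its inverse; compare the one-dimensional modules, where $t_r=-[k_r;0]$. For $\frso_{2r+1}$, the alternative $l_{2i-1}=\pm\sqrt{-1}\,q^{n_i}$ gives $B_{2i-1}$ an eigenvalue with a pole at $q=1$. It therefore does not occur under the hypothesis, made there as well, that the highest weight takes values in $\K_1$.
\end{rem}

\end{document}
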